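\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Cops and robbers on directed graphs of given treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geodesic lemma of Aigner and Fromme is unavailable in directed graphs, so
Loh and Oh bounded the cop number of a planar digraph by parking cops on
separators. We show that, in terms of treewidth, parking is exactly optimal.
For every $t\ge2$, the largest cop number of a strongly connected digraph of
treewidth $t$ is $t+1$, whereas undirected graphs need at most $t/2+1$ cops.
The extremal digraphs have polynomial size, and contain a geodesic which fewer
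than $t$ cops cannot guard. On the undirected side, we extend the geodesic
lemma to an exact min--max theorem for arbitrary trees, which explains why the
construction needs one-way edges.
\end{abstract}

\section{Introduction}

Pursuit games tie the structure of a graph to a dynamic question: how many
searchers does it take to corner a moving target? Two kinds of structure supply
many of the known answers. A small separator can simply be occupied, and a
shortest path can be patrolled. This paper determines how much each of these
tools can achieve in two natural settings.

We study \emph{Cops and Robbers}, due to Nowakowski and Winkler \cite{NW} and
to Quilliot \cite{Quilliot}. A team of cops is placed on the vertices of a
finite graph, after which a robber picks a vertex. The two sides then take
turns, cops first. In a turn, each piece of the moving side either stays put or
crosses one edge, respecting its direction if the graph is directed. The cops
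win once one of them shares a vertex with the robber. The \emph{cop number} is
the size of the smallest team that can force a win.

Aigner and Fromme \cite{AF} proved that three cops suffice on connected planar
graphs. For general connected graphs on $n$ vertices, Meyniel conjectured that
$O(\sqrt n)$ suffice (see \cite{Frankl}). The bounds of the form $n^{1-o(1)}$
in \cite{FKL,LP,SS} were recently improved to $O(n^{3/4}\log n)$ by Erde
\cite{Erde}, who reports that Geneson found essentially the same bound. These
works draw on the following fact. We say that cops \emph{guard} a set of
vertices if they can ensure that, from some time on, a robber who enters it is
caught at once.

\begin{lemma}[Aigner and Fromme]\label{lem:AF}
One cop can guard any geodesic of a connected undirected graph.
\end{lemma}

Directed graphs were taken up by Frieze, Krivelevich and Loh \cite{FKL}. Loh
and Oh \cite{LO} then separated the two settings by building a strongly
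connected planar digraph with cop number at least four. They pointed out that
the proof of Lemma \ref{lem:AF} fails for digraphs, and obtained an upper bound
of $O(\sqrt n)$ in the planar case by occupying separators. The general form of
that argument is a bound in terms of treewidth, which for a digraph we take to
mean the treewidth of the underlying graph. It is the standard search strategy
of Seymour and Thomas \cite{ST}, and we recall it in Section \ref{sec:upper}.

\begin{proposition}\label{prop:upper}
A strongly connected digraph of treewidth $t$ has cop number at most $t+1$.
\end{proposition}

This strategy was designed to catch an infinitely fast robber, so one expects
it to be wasteful against a robber who is no faster than the cops. In
undirected graphs it is. Joret, Kami\'nski and Theis \cite{JKT} used Lemma
\ref{lem:AF} to lower the bound to $t/2+1$. Bose, Esperet, Hodor, Joret, Micek
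and Rambaud \cite{Bose} raised the possibility that the truth is sublinear in
the treewidth, and asked specifically whether it is sublinear in the treedepth.
Our main result is that in digraphs not even one cop can be saved.

\begin{theorem}\label{thm:main}
For every $t\ge2$ there is a strongly connected oriented graph $D_t$ on
$O(t^6)$ vertices, with treewidth $t$ and treedepth $t+O(\log t)$, whose cop
number is $t+1$. Moreover, $D_t$ contains a directed geodesic which cannot be
guarded by fewer than $t$ cops.
\end{theorem}

Thus the directed versions of both questions from \cite{Bose} have negative
answers. Also, Lemma \ref{lem:AF} fails for digraphs by a factor polynomial in
the number of vertices, whatever strategy is used.

The construction is built from many trees, no one of which allows a cop to keep
up with a robber on another. Our second result shows that undirected trees
cannot behave in this way. Let $G$ be a connected undirected graph, $T$ a tree,
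and $S$ a finite set of \emph{marks}. Each mark $v$ has a location $p(v)$ in
$G$ and a location $q(v)$ in $T$. The robber moves freely in $G$, and the cops
move in $T$. The cops \emph{cover} $S$ if they can ensure that, from some time
on, whenever the robber is at $p(v)$, some cop is at $q(v)$ after the cops'
reply. When $T$ is a subgraph of $G$ and both locations of each mark coincide,
cops who cover the marks also guard them.

Call $A\subseteq S$ \emph{short} if there are a finite tree $X$, a map
$\pi:V(X)\to V(G)$ taking adjacent vertices to equal or adjacent vertices, and
vertices $x_v\in V(X)$ with $\pi(x_v)=p(v)$ for $v\in A$, such that
\[
 \dist_X(x_u,x_v)<\dist_T(q(u),q(v))\qquad\text{for all distinct }u,v\in A.
\]
In words, the robber has a single tree of walks which joins every pair of $A$
faster than $T$ does.

\begin{theorem}\label{thm:tree}
The least number of cops on $T$ that can cover $S$ equals the largest size of a
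short subset of $S$.
\end{theorem}

A geodesic has no short pair of vertices, so this contains Lemma \ref{lem:AF}.
Earlier extensions of that lemma ask which isometric subgraphs one cop can
guard; see Gonz\'alez Hermosillo de la Maza and Mohar \cite{GM}. Guarding a
region with several cops confined to it was studied algorithmically by Fomin et
al.\ \cite{Fomin}. Theorem \ref{thm:tree}, which is in the spirit of Dilworth's
theorem, needs no isometry assumption. It yields a square-root law for any two
undirected trees.

\begin{corollary}\label{cor:two}
Let each of $t$ marks have a location in each of two trees $T$ and $T'$. The
marks can be split into sets $S_1$ and $S_2$ so that at most $\sqrt t$ cops on
$T$ cover $S_1$ against a robber on $T'$, and at most $\sqrt t$ cops on $T'$
cover $S_2$ against a robber on $T$.
\end{corollary}

These results fall short of the central problems of the area. We do not settle
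Meyniel's conjecture or the undirected treewidth problem. Nor do we decide the
question of \cite{LO} on whether planar digraphs have bounded cop number, since
$D_t$ is not planar for $t\ge3$.

We build $D_t$ in Section \ref{sec:construction} and give the robber's strategy
in Section \ref{sec:analysis}. Section \ref{sec:upper} proves Proposition
\ref{prop:upper}, Theorem \ref{thm:tree} and Corollary \ref{cor:two}.

\section{Construction}\label{sec:construction}

The robber will travel between $t$ special vertices along private routes. As in
\cite{LO}, long one-way paths neutralize any cop who commits to them. The new
ingredient is a trade-off: routes which pass their branch points faster have
longer exits. A cop on a faster route must then commit before the robber does,
and a cop on a slower route falls behind.

Fix $t\ge2$, and put
\[
 M=t(t+1),\qquad \Lambda=3Mt,\qquad \ell_s=M+1-s\quad(1\le s\le M).
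\]
Begin with vertices $h_1,\dots,h_t$, called \emph{hubs}. For each $j<t$, join
$h_j$ to $h_{j+1}$ by a directed path of length $\Lambda$. Together these paths
form the \emph{highway}.

Next add $M$ \emph{tracks}, numbered $1,\dots,M$, and let each hub \emph{own}
$t+1$ of them. Track $s$ has $t$ \emph{forks} $f_{s,1},\dots,f_{s,t}$, and
consists of the following directed paths:
\begin{itemize}
\item an \emph{entrance} of length $t\Lambda$, from its owner to $f_{s,1}$;
\item a \emph{spine}, made of a path of length $2s$ from $f_{s,j}$ to
$f_{s,j+1}$ for each $j<t$;
\item for each $j\le t$, an \emph{exit} of length $\ell_s$ from $f_{s,j}$ to
$h_j$.
\end{itemize}
All inner vertices of these paths are new, and hubs are not counted as vertices
of any track. This defines $D_t$.

Every vertex lies on a walk from a hub to a hub, and each hub reaches every hub
through any of its tracks. So $D_t$ is strongly connected. Every directed cycle
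contains an entrance, so there are no antiparallel edges. A track has $O(t^4)$
vertices, which gives $O(t^6)$ in total. Deleting the hubs leaves trees with
$O(t^4)$ vertices each, so the treedepth is $t+O(\log t)$.

The highway has length $(t-1)\Lambda$, and any other directed path from $h_1$
to $h_t$ contains an entrance. Hence the highway is a geodesic. We also record
that
\begin{equation}\label{eq:hubs}
 \text{every directed walk between distinct hubs has length at least }\Lambda.
\end{equation}

To bound the treewidth, first shrink each of the paths above to a single edge.
Take one central bag consisting of the hubs. For each track $s$, attach to it a
path of bags, beginning with $\{h_1,\dots,h_t,f_{s,1}\}$ and continuing with
\[
 \{h_j,\dots,h_t,f_{s,j-1},f_{s,j}\}\qquad(j=2,\dots,t).
\]
This is a tree decomposition whose bags have size at most $t+1$. Restoring the
subdivided paths only requires further bags of size three. So $D_t$ has
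treewidth at most $t$.

\section{Analysis}\label{sec:analysis}

Distances in this section are directed. The trade-off between spines and exits
has the following consequence: no other vertex is as well placed as a given
fork, both for that fork's hub and for a later one.

\begin{lemma}\label{lem:unique}
Let $1\le j<j'\le t$ and $1\le s\le M$. If a vertex $c$ satisfies
\[
 \dist(c,h_j)\le\ell_s\qquad\text{and}\qquad
 \dist(c,h_{j'})\le\ell_s+2s(j'-j),
\]
then $c=f_{s,j}$.
\end{lemma}

\begin{proof}
Both bounds are at most $M+2M(t-1)<\Lambda$. By \eqref{eq:hubs}, shortest paths
from $c$ to $h_j$ and to $h_{j'}$ therefore contain no hub apart from their
last vertices. This is impossible if $c$ is a hub, or an inner vertex of an
exit or of the highway, since then all walks from $c$ meet the same hub first.
So $c$ lies on the entrance or spine of some track $r$, say $d\ge0$ steps
before $f_{r,j}$. The two hypotheses become
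\[
 d+\ell_r\le\ell_s\qquad\text{and}\qquad
 d+2r(j'-j)+\ell_r\le\ell_s+2s(j'-j).
\]
As $\ell_s-\ell_r=r-s$, the first says that $r-s\ge d\ge0$. The second says
that
\[
 d+(r-s)\bigl(2(j'-j)-1\bigr)\le0.
\]
Hence $d=0$ and $r=s$.
\end{proof}

Say that the robber is \emph{ready} on track $s$ if it is his turn, he stands
at $f_{s,1}$, and there is no cop on the spine of track $s$ or at an inner
vertex of one of its exits. A \emph{chaser} is a cop at the unique in-neighbor
of $f_{s,1}$.

\begin{lemma}\label{lem:run}
Suppose that there are at most $t$ cops, that the robber is ready, and that at
most $t-1$ cops are not chasers. Then he can reach a hub and afterwards become
ready again, without being caught.
\end{lemma}

\begin{proof}
The robber runs along the spine of his track $s$, moving on every turn. A cop
can only enter this track through its entrance, and so cannot catch or pass him
on it. Say that a cop \emph{threatens} exit $j$ if, on the robber's turn at
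$f_{s,j}$, that cop is within distance $\ell_s$ of $h_j$. The robber takes the
first exit which nobody threatens. We check that there is one.

Suppose that one cop threatens exits $j$ and $j'$, where $j<j'$. The cops move
$2s(j'-j)$ times between the two moments in question. So the position of this
cop at the first moment satisfies both hypotheses of Lemma \ref{lem:unique}.
That position is therefore $f_{s,j}$, the robber's own vertex, which is
impossible. Thus each cop threatens at most one exit.

A cop who threatens exit $j$ must have begun the run within distance
$\ell_s+2s(j-1)<\Lambda$ of $h_j$. From a chaser's vertex, the only path to
$h_j$ avoiding the other hubs has length $1+2s(j-1)+\ell_s$. By
\eqref{eq:hubs}, a chaser therefore threatens no exit. So at most $t-1$ of the
$t$ exits are threatened.

The robber follows an unthreatened exit, and arrives at its hub $h_j$ after
$\ell_s$ moves. By his next turn the cops have also made $\ell_s$ moves, so
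none of them has reached $h_j$. This hub owns $t+1$ tracks, and one of them
contains no cop. The robber runs down its entrance. Every cop who follows stays
strictly behind him, so on reaching the first fork he is ready again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t$ cops be placed. The robber starts at the first fork of a track which
contains none of them, so he is ready on his first turn. Whenever he is ready
and there is no chaser, he stays where he is. No cop can then reach or pass him
in one move, so he is ready again on his next turn. If there is a chaser, he
applies Lemma \ref{lem:run}. He is never caught, so the cop number is at least
$t+1$. Since the treewidth is at most $t$, Proposition \ref{prop:upper} shows
that the cop number is exactly $t+1$ and the treewidth is exactly $t$.

Against $t-1$ cops, the hypothesis of Lemma \ref{lem:run} holds whenever the
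robber is ready. He can therefore visit hubs infinitely often without being
caught. The hubs lie on the highway, so this geodesic cannot be guarded by
$t-1$ cops.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We begin with the separator strategy.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Fix a tree decomposition of width $t$, and place cops on all vertices of some
bag $B$. The bags containing the robber's vertex all lie in one branch of the
decomposition tree at $B$. Let $B'$ be the neighbor of $B$ in that branch. The
cops on $B\cap B'$ stay still, and the others walk until all of $B'$ is
occupied. This is possible by strong connectivity. Meanwhile the robber cannot
cross $B\cap B'$, so he is either caught or confined to a branch at $B'$ which
does not contain $B$. The branches shrink with each repetition, so he is
eventually caught.
\end{proof}

For the rest of the paper, all graphs are undirected. To prove Theorem
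\ref{thm:tree}, we root $T$ and keep the cops as close to the root as the
robber's threats allow. The number of cops needed in each subtree is read off
from the short sets.

Let $\sigma$ be the largest size of a short set, and root $T$ at a vertex
$\rho$. Write $T_y$ for the subtree consisting of $y$ and its descendants. For
$x\in V(G)$ and $y\in V(T)$, an \emph{$(x,y)$-witness} consists of a short set
$A$, a tree $X$ and map $\pi$ certifying that $A$ is short, and a root
$o\in V(X)$ with $\pi(o)=x$, such that
\[
 q(v)\in T_y\quad\text{and}\quad
 \dist_X(o,x_v)\le\dist_T(y,q(v))\qquad\text{for all }v\in A.
\]
Its size is $|A|$, which may be zero. For $y\ne\rho$, let $N(x,y)$ be the
largest size of an $(x,y)$-witness, and set $N(x,\rho)=\sigma$. In both cases,
every $(x,y)$-witness has size at most $N(x,y)$.

\begin{lemma}\label{lem:glue}
Let $y\in V(T)$, and let the sums below run over the children $z$ of $y$.
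\begin{enumerate}
\item[(i)] If $x$ and $x'$ are equal or adjacent in $G$, then
$N(x,y)\ge\sum_z\max\{N(x,z),N(x',z)\}$.
\item[(ii)] If some mark $v$ has $p(v)=x$ and $q(v)=y$, then
$N(x,y)\ge1+\sum_z N(x,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take an edge $oo'$, with $\pi(o)=x$ and $\pi(o')=x'$. For each child $z$,
choose a largest witness among all $(x,z)$-witnesses and $(x',z)$-witnesses,
and identify its root with $o$ or $o'$ accordingly. The result is a tree $X$.
The chosen sets of marks are disjoint, because they are located in disjoint
subtrees of $T$.

A mark $u$ from the witness for $z$ satisfies
\[
 \dist_X(o,x_u)\le\dist_T(z,q(u))+1=\dist_T(y,q(u)).
\]
If $w$ is a mark from the witness for another child $z'$, then
\[
 \dist_X(x_u,x_w)\le\dist_T(z,q(u))+\dist_T(z',q(w))+1
 =\dist_T(q(u),q(w))-1.
\]
Distances within each witness are unchanged. So the union is an $(x,y)$-witness
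of the required size.

(ii) Apply the same construction with a largest $(x,z)$-witness for each child
$z$, identifying all roots with $o$. Then add the mark $v$, with $x_v=o$. The
set remains short, since each mark $u$ from the witness for $z$ satisfies
\[
 \dist_X(x_v,x_u)\le\dist_T(z,q(u))<\dist_T(q(v),q(u)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
We first show that $\sigma$ cops suffice. When the robber is at $x$, we want
exactly
\[
 n(x,y)=N(x,y)-\sum_z N(x,z)
\]
cops at each vertex $y$, where $z$ runs over the children of $y$. These numbers
are nonnegative by Lemma \ref{lem:glue}(i). They put $N(x,y)$ cops in $T_y$,
and hence $\sigma$ cops in all of $T$. By Lemma \ref{lem:glue}(ii), there is a
cop at $q(v)$ whenever $x=p(v)$.

Suppose that the robber moves from $x$ to $x'$. For each $z\ne\rho$, send
$|N(x',z)-N(x,z)|$ cops across the edge from $z$ to its parent, going down if
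$N(x',z)>N(x,z)$ and up otherwise. This produces the configuration for $x'$. It
takes a single turn, provided that no vertex is asked to send more cops than it
holds. Writing $a^+=\max\{a,0\}$, the number sent from $y$ is
\[
 \bigl(N(x,y)-N(x',y)\bigr)^++\sum_z\bigl(N(x',z)-N(x,z)\bigr)^+,
\]
where the first term vanishes at the root. This is at most $n(x,y)$ precisely
when
\[
 \sum_z\max\{N(x,z),N(x',z)\}\le\min\{N(x,y),N(x',y)\}.
\]
That inequality is Lemma \ref{lem:glue}(i), applied once as stated and once
with $x$ and $x'$ exchanged.

We may thus imagine $\sigma$ virtual cops who maintain these configurations
from the start of the game. Each real cop walks in $T$ towards his own virtual
counterpart. Since $T$ is a finite tree, he reaches that counterpart after
finitely many turns, and copies it from then on. So the real cops cover $S$.

Conversely, fix a strategy for $k<\sigma$ cops. Take a short set $A$ of size
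$\sigma$, with its tree $X$ and map $\pi$, and any vertex $o$ of $X$. Let the
robber walk to $\pi(o)$. For $x\in V(X)$, let $\phi_i(x)$ be the position of
cop $i$ after the robber goes on to trace the image of the path from $o$ to $x$
in $X$, and the cops reply. For adjacent vertices of $X$, one of these paths
extends the other by a single step. So $\phi_i$ does not increase distances,
and $\phi_i(x_v)=q(v)$ holds for at most one $v\in A$. Some mark of $A$ is
therefore missed by every cop, and the robber traces the path leading to it. He
can repeat this procedure forever, so the cops do not cover $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Call a set of marks \emph{favorable} if every two of them are strictly closer
in $T'$ than in $T$. Repeatedly remove a favorable set of more than $\sqrt t$
marks, for as long as one exists. Fewer than $\sqrt t$ sets are removed. Let
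$S_2$ be their union, and let $S_1$ consist of the remaining marks.

For cops on $T$ and a robber on $T'$, every short set is favorable. By Theorem
\ref{thm:tree}, at most $\sqrt t$ cops cover $S_1$. For cops on $T'$ and a
robber on $T$, the two marks of a short pair are strictly closer in $T$. So a
favorable set contains no short pair, and one cop covers each removed set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} M. Aigner and M. Fromme, A game of cops and robbers,
\emph{Discrete Appl. Math.} 8 (1984), 1--11.

\bibitem{Bose} P. Bose, L. Esperet, J. Hodor, G. Joret, P. Micek and
C. Rambaud, Cops and robber in graphs with bounded vertex cover number,
arXiv:2602.07435.

\bibitem{Erde} J. Erde, A proof of the weak Meyniel conjecture,
arXiv:2611.36721.

\bibitem{Fomin} F. Fomin, P. Golovach, A. Hall, M. Mihal\'ak, E. Vicari and
P. Widmayer, How to guard a graph?, \emph{Algorithmica} 61 (2011), 839--856.

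\bibitem{Frankl} P. Frankl, Cops and robbers in graphs with large girth and
Cayley graphs, \emph{Discrete Appl. Math.} 17 (1987), 301--305.

\bibitem{FKL} A. Frieze, M. Krivelevich and P. Loh, Variations on cops and
robbers, \emph{J. Graph Theory} 69 (2012), 383--402.

\bibitem{GM} S. Gonz\'alez Hermosillo de la Maza and B. Mohar, Guarding
isometric subgraphs and cops and robber in planar graphs, 2024.

\bibitem{JKT} G. Joret, M. Kami\'nski and D. O. Theis, The cops and robber game
on graphs with forbidden (induced) subgraphs, \emph{Contrib. Discrete Math.} 5
(2010), 40--51.

\bibitem{LO} P. Loh and S. Oh, Cops and robbers on planar directed graphs,
arXiv:1507.01023.

\bibitem{LP} L. Lu and X. Peng, On Meyniel's conjecture of the cop number,
\emph{J. Graph Theory} 71 (2012), 192--205.

\bibitem{NW} R. Nowakowski and P. Winkler, Vertex-to-vertex pursuit in a graph,
\emph{Discrete Math.} 43 (1983), 235--239.

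\bibitem{Quilliot} A. Quilliot, \emph{Jeux et pointes fixes sur les graphes},
Th\`ese de 3\`eme cycle, Universit\'e de Paris VI, 1978.

\bibitem{SS} A. Scott and B. Sudakov, A bound for the cops and robbers problem,
\emph{SIAM J. Discrete Math.} 25 (2011), 1438--1442.

\bibitem{ST} P. Seymour and R. Thomas, Graph searching and a min-max theorem
for tree-width, \emph{J. Combin. Theory Ser. B} 58 (1993), 22--33.

\end{thebibliography}

\end{document}
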